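\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\boldsymbol{A}}
\newcommand{\B}{\boldsymbol{B}}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\Fm}{\boldsymbol{Fm}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\leibniz}{\boldsymbol{\varOmega}}
\newcommand{\class}[1]{\mathsf{#1}}
\newcommand{\EXP}{\textbf{EXPTIME}}
\newcommand{\PT}{\textbf{PTIME}}
\newcommand{\op}[1]{\mathsf{#1}}
\let\leq=\leqslant
\let\geq=\geqslant

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}{Problem}

\begin{document}
\title[Designated values and the Leibniz hierarchy]{Designated values and the complexity of the Leibniz hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

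\begin{abstract}
We prove that deciding whether a finite logical matrix determines a truth-equational logic is complete for \EXP. More precisely, each of the five main classes of the Leibniz hierarchy can be recognized in time $N^{O(k+1)}$, where $N$ is the length of the input and $k$ is the number of designated values. The exponent is optimal up to a constant factor, unconditionally and already for a single binary connective. With one designated value, all five problems are complete for \PT. With one undesignated value, protoalgebraicity is in \PT, while truth-equationality remains complete for \EXP.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Leibniz hierarchy} of abstract algebraic logic \cite{Cz01,Font16} sorts propositional logics by the extent to which equivalence and truth are definable in their models. Its five main levels are the classes of \emph{protoalgebraic}, \emph{equivalential}, \emph{truth-equational}, \emph{weakly algebraizable} and \emph{algebraizable} logics \cite{BP89,Cz01,Ra06}. From now on, a \emph{level} is one of these five classes.

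Locating a logic in the hierarchy is undecidable when the logic is given by a finite Hilbert calculus \cite{Mor18}. For logics given by a finite matrix, Moraschini \cite{Mor19} proved that the problem is hard for \EXP{} at every level. He showed that it is in \EXP{} at four levels, but for truth-equational logics his upper bound is doubly exponential. He asked whether this gap can be closed, what the complexity of recognizing assertional logics is, whether hardness persists for matrices with one designated value, and which restrictions make classification tractable \cite[Problems 1, 3, 4 and 5]{Mor19}. His Problem 2, on algebraic semantics, was later shown to be decidable \cite{Mor22}. We know of no later improvement of the bounds in \cite{Mor19}.

We answer these four questions. The parameter that governs the complexity turns out to be the number of designated values.

\begin{Theorem}\label{Thm:Main}
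Let $\class{K}$ be a level. Consider the problem of deciding whether the logic of a finite matrix of finite type belongs to $\class{K}$.
\begin{enumerate}[\normalfont 1.]
\item The problem is solvable in time $N^{O(k+1)}$, where $N$ is the length of the input and $k$ is the number of designated values. The same holds for finite sets of matrices.
\item It is complete for \EXP, even for reduced matrices with a single binary connective.
\item There are absolute constants $c>0$ and $k_1$ with the following property. Let $\kappa$ be computable in time $O(n)$, with $k_1\leq\kappa(n)\leq n$ for all large $n$. Then no algorithm solves the problem in time $O(n^{c\kappa(n)})$ on all reduced matrices with a single binary connective, at most $n$ elements and at most $\kappa(n)$ designated values.
\item For matrices with one designated value, it is complete for \PT.
\end{enumerate}
\end{Theorem}

Thus, for one binary connective, the optimal running time is $n^{\Theta(k)}$ over the whole range, from large constant $k$ to $k=n$, where it is $2^{\Theta(n\log n)}$. Here and below, lower bounds are meant in the sense of item 3. Recognizing assertional logics is also complete for \PT.

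The levels behave differently when we also bound the number $j$ of undesignated values. Let $n=k+j$, with $k$ and $j$ above a fixed constant. The optimal running time is $n^{\Theta(\min\{k,j\})}$ for protoalgebraic and for equivalential logics, but it is $n^{\Theta(k)}$ for truth-equational logics (Theorems \ref{Thm:Upper}, \ref{Thm:FewUndesignated} and \ref{Thm:Lower}). For the two remaining levels, our bounds in terms of both parameters match only when $k=O(j)$.

The upper bounds rest on local characterizations of the levels, which inspect only $k+O(1)$ values at a time. Local-to-global arguments of this kind are known for Maltsev conditions in idempotent algebras \cite{FV09,Ho13}. They are also known for automata: Berlinkov, Ferens and Szyku\l a \cite{BFS21} decide in polynomial time whether some word sends all states into a given set, when that set or its complement has bounded size. Our Theorems \ref{Thm:LocalProto} and \ref{Thm:FewUndesignated} are modelled on these ideas. In the lower bounds, a connective becomes usable only if a certain unary term exists, as in \cite{FV09,Mor19}. Simulating machines inside powers of an algebra goes back to H.~Friedman (see \cite{BJS99}). Swernofsky and Wehar \cite{SW15} used the time hierarchy theorem to obtain an $n^{\Omega(k)}$ bound for intersections of $k$ tree automata. In our simulation the coordinates share their states, which lets us reach $k=\Theta(n)$.

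\section{The Leibniz hierarchy}

We follow the terminology of \cite{Font16}. A \emph{matrix} $\langle\A,F\rangle$ consists of an algebra and a set $F\subseteq A$ of \emph{designated} values. A congruence is \emph{compatible} with $F$ if $F$ is a union of its blocks, and the largest such congruence is denoted by $\leibniz^{\A}F$. It relates $a$ and $b$ precisely when $p(a)\in F\Leftrightarrow p(b)\in F$ for every unary polynomial function $p$ of $\A$ \cite[Theorem 4.23]{Font16}. The matrix is \emph{reduced} if $\leibniz^{\A}F$ is the identity. Factoring by $\leibniz^{\A}F$ yields a reduced matrix, the \emph{reduction}, which determines the same logic.

In the logic determined by a class of matrices, $\varGamma\vdash\varphi$ holds if every evaluation in one of these matrices that designates all of $\varGamma$ also designates $\varphi$. A \emph{model} of a logic is a matrix in which all its rules hold.

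We take the following standard characterizations as definitions \cite[Chapter 6]{Font16}. A logic is \emph{protoalgebraic} if some set of formulas $\varDelta(x,y)$ satisfies
\[
\emptyset\vdash\varDelta(x,x)\qquad\text{and}\qquad x,\varDelta(x,y)\vdash y.
\]
It is \emph{equivalential} if $\varDelta$ can be chosen so that, moreover,
\[
\varDelta(x_1,y_1),\dots,\varDelta(x_r,y_r)\vdash\varDelta(f(\vec x),f(\vec y))
\]
for every connective $f$. In that case, in every reduced model, $\varDelta(a,b)\subseteq F$ if and only if $a=b$. A logic is \emph{truth-equational} if there is a set of equations $\btau(x)$ whose solutions in every reduced model are exactly the designated values. It is \emph{weakly algebraizable} if it is protoalgebraic and truth-equational, and \emph{algebraizable} if it is equivalential and truth-equational.

For the rest of this section, $\vdash$ is the logic of a finite set $\class{M}$ of finite reduced matrices. Let $A$ be the disjoint union of their universes, and $F$ the union of their designated sets. Each formula in one variable defines a map $A\to A$. A \emph{pair} is an ordered pair of elements from the same matrix. A pair $\langle a,b\rangle$ is \emph{split} if $a\in F$ and $b\notin F$.

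For formulas $\varphi(x,y)$ and $\psi(x,y)$, put
\begin{gather*}
\bar\varphi(c):=\varphi(c,c),\qquad
\varphi\cdot\langle a,b\rangle:=\langle\varphi(a,a),\varphi(a,b)\rangle,\\
\psi*\varphi:=\psi(\varphi(x,x),\varphi(x,y)).
\end{gather*}
Then $(\psi*\varphi)\cdot p=\psi\cdot(\varphi\cdot p)$ for every pair $p$, and $\overline{\psi*\varphi}=\bar\psi\circ\bar\varphi$. The formula $y$ acts as the identity. We call $\varphi$ \emph{reflexive} if $\bar\varphi[A]\subseteq F$, and we say that $\varphi$ \emph{splits} $p$ if $\varphi\cdot p$ is split.

\begin{Lemma}\label{Lem:Global}
The logic $\vdash$ is protoalgebraic iff every split pair is split by a reflexive formula. It is equivalential iff every pair of distinct elements is split by a reflexive formula.
\end{Lemma}

\begin{proof}
The condition $\emptyset\vdash\varDelta(x,x)$ says that $\varDelta$ consists of reflexive formulas. For such a set, the rule $x,\varDelta(x,y)\vdash y$ says that every split pair is split by a member of $\varDelta$. This proves the first statement.

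The members of $\class{M}$ are reduced models, which gives the ``only if'' part of the second statement. For the converse, let $\varDelta$ be the set of all reflexive formulas. In every member of $\class{M}$ we have $\varDelta(a,b)\subseteq F$ iff $a=b$, so all the required rules hold.
\end{proof}

Reflexivity is a condition on all of $A$. It can be checked one additional value at a time.

\begin{Theorem}\label{Thm:LocalProto}
The following hold.
\begin{enumerate}[\normalfont 1.]
\item $\vdash$ is protoalgebraic iff for every split pair $p$ and every $d\in A$ there is a formula $\psi$ that splits $p$ and satisfies $\bar\psi[F\cup\{d\}]\subseteq F$.
\item $\vdash$ is equivalential iff it is protoalgebraic and every pair of distinct elements is split by some formula.
\end{enumerate}
\end{Theorem}

\begin{proof}
Both ``only if'' parts follow from Lemma \ref{Lem:Global}.

1. Let $p$ be a split pair. Among the formulas that split $p$, which include $y$, choose $\varphi$ with $\bar\varphi^{-1}[F]$ maximal. Suppose that $d:=\bar\varphi(c)\notin F$ for some $c\in A$. Take $\psi$ as in the statement for the split pair $\varphi\cdot p$ and the element $d$. Then $\psi*\varphi$ splits $p$, and $\bar\psi\circ\bar\varphi$ maps $\bar\varphi^{-1}[F]\cup\{c\}$ into $F$. This contradicts maximality. Hence $\varphi$ is reflexive, and Lemma \ref{Lem:Global} applies.

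2. If $\varphi$ splits $p$, then some reflexive $\psi$ splits $\varphi\cdot p$. The formula $\psi*\varphi$ is reflexive and splits $p$.
\end{proof}

In \cite[Lemma 2.2]{Mor19}, truth-equationality is reduced to a condition on all one-generated reduced models. The next result shows that one test for each undesignated value is enough.

\begin{Theorem}\label{Thm:LocalTruth}
The logic $\vdash$ is truth-equational iff for every $d\in A\smallsetminus F$ there are formulas $\varphi(x)$ and $\psi(x)$ such that
\begin{equation}\label{Eq:Truth}
\varphi(c)=\psi(c)\in F\text{ for all }c\in F,\qquad \varphi(d)\in F,\qquad\psi(d)\notin F.
\end{equation}
\end{Theorem}

\begin{proof}
Let $\Fm(x)$ be the algebra of formulas in the variable $x$. Let $\theta$ be the congruence of $\Fm(x)$ that relates two formulas when they agree on $F$. We identify equations with pairs of formulas.

Suppose that $\btau$ witnesses truth-equationality. As the members of $\class{M}$ are reduced models, $\btau\subseteq\theta$. Let $d\notin F$, and put
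\[
\varGamma:=\{\varphi(x):\varphi[F\cup\{d\}]\subseteq F\}.
\]
This set is an intersection of inverse images of designated sets under homomorphisms, so $\langle\Fm(x),\varGamma\rangle$ is a model of $\vdash$. If no formulas satisfy \eqref{Eq:Truth}, then $\theta$ is compatible with $\varGamma$. In that case the class of $x$ solves $\btau$ in the reduction of this model. Hence $x\in\varGamma$, contradicting $d\notin F$.

Conversely, assume the condition in the statement. We show that $\btau:=\theta$ defines $G$ in every reduced model $\langle\B,G\rangle$. For $\langle\varphi,\psi\rangle\in\theta$ and every formula $\chi(v,\vec z)$, the rule
\[
x,\chi(\varphi(x),\vec z)\vdash\chi(\psi(x),\vec z)
\]
holds in $\class{M}$, and so does the rule with $\varphi$ and $\psi$ exchanged. Thus, for $b\in G$, no polynomial function of $\B$ distinguishes $\varphi(b)$ from $\psi(b)$ with respect to $G$. As the model is reduced, $b$ solves $\btau$.

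Now let $b\in B$ solve $\btau$, and suppose that $b\notin G$. The set $\varGamma:=\{\chi(x):\chi(b)\in G\}$ contains all its consequences in the variable $x$, and $\theta$ is compatible with it. Consider the formulas $\chi(x)\notin\varGamma$ such that $\chi[F]\subseteq F$. The variable $x$ is one of them. Choose one for which the set $\chi^{-1}[F]\subseteq A$ is maximal.

Since $\varGamma\nvdash\chi$, there is $c\in A$ such that $\gamma(c)\in F$ for all $\gamma\in\varGamma$, while $d:=\chi(c)\notin F$. Take $\varphi$ and $\psi$ satisfying \eqref{Eq:Truth} for this $d$. From $\psi(\chi(c))\notin F$ we get $\psi(\chi)\notin\varGamma$. Since $\chi[F]\subseteq F$, we have $\langle\varphi(\chi),\psi(\chi)\rangle\in\theta$, and therefore $\varphi(\chi)\notin\varGamma$. But $\varphi(\chi)$ maps $\chi^{-1}[F]\cup\{c\}$ into $F$. This contradicts the choice of $\chi$.
\end{proof}

\begin{Corollary}\label{Cor:Algebraizable}
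Suppose that a formula $\delta(x,y)$ is designated exactly at the pairs $\langle a,a\rangle$, and that $F$ is the set of solutions in $A$ of an equation $\alpha(x)\approx\beta(x)$. Then $\vdash$ is algebraizable.
\end{Corollary}

\begin{proof}
Apply Lemma \ref{Lem:Global} with $\delta$, and Theorem \ref{Thm:LocalTruth} with $\varphi:=\delta(\alpha,\alpha)$ and $\psi:=\delta(\alpha,\beta)$.
\end{proof}

A logic is \emph{assertional} if it has a theorem and each of its reduced models has exactly one designated value \cite{AFJM18}.

\begin{Lemma}\label{Lem:Assertional}
The logic of a reduced matrix $\langle\A,F\rangle$ is assertional iff $|F|=1$ and the logic is truth-equational.
\end{Lemma}

\begin{proof}
If the logic is assertional, then $|F|=1$, and $x\approx t(x)$ witnesses truth-equationality for any theorem $t(x)$. Conversely, a truth-equational logic has a theorem, since otherwise the trivial algebra with no designated value would be a reduced model. If $|F|=1$, all the rules $x,y,\chi(x,\vec z)\vdash\chi(y,\vec z)$ hold. They force every reduced model to have at most one designated value.
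\end{proof}

\section{Upper bounds}

An input is a finite set of finite matrices of finite type, given by listing the universes, the designated sets and the rows of the operation tables. We write $N$ for its length, $k$ for the total number of designated values and $j$ for the total number of undesignated ones. Algorithms are deterministic multitape Turing machines.

Reductions of matrices can be computed in polynomial time by partition refinement, and passing to them increases neither $k$ nor $j$. So we assume that the input is reduced, and keep the notation of the previous section.

\begin{Lemma}\label{Lem:Closure}
Given $r\geq1$ pairs $\langle a_i,b_i\rangle$, the set of all tuples
\[
\langle\varphi(a_1,b_1),\dots,\varphi(a_r,b_r)\rangle,
\]
where $\varphi(x,y)$ is a formula, can be listed in time $N^{O(r)}$. Within the same time we can attach to each tuple the map $\bar\varphi$ of one formula that produces it.
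\end{Lemma}

\begin{proof}
This set is the subuniverse generated by $\vec a$ and $\vec b$ in a product of $r$ of the given algebras. The product has at most $N^r$ elements, and its tables have at most $N^r$ rows altogether. So at most $N^r$ passes through the tables suffice. Whenever an operation produces a new tuple, we apply the same operation pointwise to the maps attached to its arguments.
\end{proof}

\begin{Theorem}\label{Thm:Upper}
Membership in each level is decidable in time $N^{O(k+1)}$, and hence in \EXP. Whether the logic of a single finite matrix is assertional is decidable in polynomial time.
\end{Theorem}

\begin{proof}
Theorems \ref{Thm:LocalProto} and \ref{Thm:LocalTruth} prescribe $O(N^3)$ tests. Each concerns the values of formulas at no more than $k+3$ pairs, where an element $c$ counts as the pair $\langle c,c\rangle$. Each is therefore decided by inspecting the list from Lemma \ref{Lem:Closure}. The last statement follows from Lemma \ref{Lem:Assertional}.
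\end{proof}

For two of the levels, the parameter $k$ can be replaced by $j$.

\begin{Theorem}\label{Thm:FewUndesignated}
Protoalgebraicity and equivalentiality are decidable in time $N^{O(j+1)}$.
\end{Theorem}

\begin{proof}
By Theorem \ref{Thm:LocalProto}(2) and Lemma \ref{Lem:Closure}, it suffices to treat protoalgebraicity. Write $p\to q$ if $\varphi\cdot p=q$ for some formula $\varphi$. This is a preorder on pairs, computable in polynomial time. Call a split pair $p$ \emph{terminal} if $q\to p$ for every split pair $q$ with $p\to q$.

By finiteness, every split pair can be sent to a terminal one. Moreover, if a reflexive $\psi$ splits $\varphi\cdot p$, then the reflexive formula $\psi*\varphi$ splits $p$. By Lemma \ref{Lem:Global}, it is thus enough to decide, for each terminal $p$, whether a reflexive formula splits $p$. Fix such a $p$.

We first compute the map $\bar\varepsilon$ of a formula $\varepsilon$ with $\varepsilon\cdot p=p$ such that, for $I:=\bar\varepsilon[A]$,
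\begin{equation}\label{Eq:Minimal}
\bar\chi\text{ is injective on }I\text{ whenever }\chi\cdot p=p.
\end{equation}
Start with $\varepsilon:=y$. As long as some $\chi$ violates \eqref{Eq:Minimal}, replace $\varepsilon$ by $\chi*\varepsilon$, which makes $I$ smaller. The search for $\chi$ uses Lemma \ref{Lem:Closure} with $r=4$, once for each two elements of $I$ in the same matrix. So this stage takes polynomial time.

A reflexive formula splits $p$ iff some formula $\varphi$ splits $p$ and satisfies $\bar\varphi[I]\subseteq F$. Indeed, for such a $\varphi$ the formula $\varphi*\varepsilon$ is reflexive and splits $p$. We look for $\varphi$ separately for each possible value $q=\varphi\cdot p$.

Let $q$ be a split pair with $p\to q$. Since $p$ is terminal, we can compute $\bar\rho$ for a formula $\rho$ with $\rho\cdot q=p$. Put
\[
g:=\bar\varepsilon\circ\bar\rho\colon A\to I\qquad\text{and}\qquad Z:=g[A\smallsetminus F].
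\]
Then $|Z|\leq j$. If $\varphi\cdot p=q$, then $\varepsilon*(\rho*\varphi)$ fixes $p$, so by \eqref{Eq:Minimal} the map $g\circ\bar\varphi$ permutes $I$. We claim that for such a $\varphi$ the inclusion $\bar\varphi[I]\subseteq F$ holds iff there is $Y\subseteq I$ with
\begin{equation}\label{Eq:Witness}
|Y|\leq j,\qquad\bar\varphi[Y]\subseteq F,\qquad g[\bar\varphi[Y]]=Z.
\end{equation}
If the inclusion holds, take for $Y$ the inverse image of $Z$ under the permutation. Conversely, assume \eqref{Eq:Witness} and let $c\in I\smallsetminus Y$. By injectivity $g(\bar\varphi(c))\notin Z$, whence $\bar\varphi(c)\in F$. This proves the claim.

There are at most $(N+1)^j$ choices for $Y$. For each of them, Lemma \ref{Lem:Closure} with $r\leq j+2$ decides whether some $\varphi$ satisfies both $\varphi\cdot p=q$ and \eqref{Eq:Witness}.
\end{proof}

\section{Three constructions}

All our hardness results start from algebras of the following kind.

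\begin{Definition}
A \emph{test algebra} is a finite algebra $\C$ whose basic operations are unary or binary, together with a nonempty set $S\subseteq C$ of \emph{seeds} and two distinct elements $\top,\bot\in C\smallsetminus S$. We require that no basic operation is surjective, and that every basic operation returns $\bot$ when one of its arguments is $\bot$. A \emph{key} is a term $t(x)$ such that $t(s)=\top$ for every $s\in S$.
\end{Definition}

The next lemma is proved in the Appendix.

\begin{Lemma}\label{Lem:Simulation}
Fix a deterministic one-tape Turing machine $M$. From a word $w$ and integers $m\geq\max\{|w|,2\}$ and $\ell\geq1$, written in unary, one can construct a test algebra with eight operations, $\ell$ seeds and at most $2\ell+O(m^{18})$ elements such that:
\begin{enumerate}[\normalfont 1.]
\item if there is a key, then $M$ accepts $w$;
\item if $M$ accepts $w$ within $T$ steps, where $|w|<T\leq m^\ell/8$, then there is a key.
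\end{enumerate}
The construction takes logarithmic space and time $O((m+\ell)^a)$. The exponent $a$ is absolute, and the implied constants depend only on $M$.
\end{Lemma}

Fix a test algebra $\C$ and a set $X\subseteq C$. The first construction is an algebra $\C^\natural$. Its universe consists of $C$ and three new elements $s_0,s_1,s_2$ for each $s\in S\cup\{\bot\}$. Define maps $\pi$ and $\rho$ on this universe by
\[
\pi(s_i)=\rho(s_i):=s,\qquad\text{and}\qquad\pi(a):=a,\quad\rho(a):=\bot\quad\text{for }a\in C.
\]
Each operation $f$ of $\C$ is extended by $f(\vec a):=f^{\C}(\pi(\vec a))$. We add three operations:
\begin{align*}
e(a,b)&:=\begin{cases}\rho(a)_0&\text{if }a=b,\\ \rho(a)_1&\text{otherwise,}\end{cases}\\
g(a,b)&:=\begin{cases}s_2&\text{if }a=s_0,\text{ and }s=\bot\text{ or }\pi(b)=\top,\\ \rho(a)_1&\text{otherwise,}\end{cases}\\
h(a)&:=\begin{cases}a&\text{if }a\notin C,\\ \bot_2&\text{if }a\in X,\\ \bot_1&\text{if }a\in C\smallsetminus X.\end{cases}
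\end{align*}
The designated set is $F^\natural:=X\cup\{s_2:s\in S\cup\{\bot\}\}$. The set $X$ serves only to adjust the numbers of designated and undesignated values.

The second construction is an algebra $\C^\flat$ with universe $C\cup\{\star\}$. Here $\pi(\star):=\bot$, and $\pi$ is the identity on $C$. The operations of $\C$ are extended through $\pi$ as before, and we add
\[
u(a,b):=\begin{cases}\bot&\text{if }\pi(a)\in S\text{ and }\pi(b)\ne\top,\\ \pi(a)&\text{otherwise,}\end{cases}
\qquad
v(a,b):=\begin{cases}\star&\text{if }\pi(a)=\pi(b),\\ \bot&\text{otherwise.}\end{cases}
\]
The designated set is $F^\flat:=C$, so $\star$ is the only undesignated value.

\begin{Lemma}\label{Lem:Reduced}
The matrices $\langle\C^\natural,F^\natural\rangle$ and $\langle\C^\flat,F^\flat\rangle$ are reduced.
\end{Lemma}

\begin{proof}
In $\C^\natural$, the polynomial $g(e(a,x),\top)$ is designated exactly at $x=a$. In $\C^\flat$, for $a\in C$, the polynomial $v(a,x)$ distinguishes $a$ from all other elements of $C$. The polynomial $x$ distinguishes $\star$ from the rest.
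\end{proof}

The new operations cannot be used to produce a key.

\begin{Lemma}\label{Lem:Erase}
Let $\D$ be $\C^\natural$ or $\C^\flat$, and let $t(x)$ be a term of $\D$. Suppose that for every $s\in S$ there is $a\in D$ with $\pi(a)=s$ and $\pi(t(a))=\top$. Then $\C$ has a key.
\end{Lemma}

\begin{proof}
Let $t^\circ$ be the term of $\C$ obtained from $t$ by replacing each application of a new operation with its first argument. Every new operation $o$ satisfies $\pi(o(a,\dots))\in\{\bot,\pi(a)\}$, and $\bot$ is absorbing in $\C$. By induction on $t$, it follows that $\pi(t(a))\in\{\bot,t^\circ(\pi(a))\}$ for all $a\in D$. So $t^\circ$ is a key.
\end{proof}

The third construction merges all connectives into one. It adapts the familiar device of cycling through copies of a structure, used for automata in \cite{BFS21}.

\begin{Lemma}\label{Lem:Groupoid}
Let $\langle\A,F\rangle$ be a finite reduced matrix with $F\ne\emptyset$ and with $q$ basic operations, all unary or binary. Suppose that some formula $\beta(x,y)$ takes only undesignated values. Then there is a binary operation on $B:=A\times\mathbb{Z}_{2q+1}$ such that, for $G:=F\times\mathbb{Z}_{2q+1}$, the matrix $\langle\B,G\rangle$ is reduced and its logic belongs to the same levels as that of $\langle\A,F\rangle$.
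\end{Lemma}

\begin{proof}
Let $f_1,\dots,f_q$ be the basic operations, the unary ones being given a dummy second argument. Put $f_0(x,y):=x$ and $f_{-1}=\dots=f_{-q}:=\beta$, and define
\[
\langle a,i\rangle\odot\langle b,i'\rangle:=\langle f_{i'-i}(a,b),\,i+1\rangle.
\]
We call the second component of an element its \emph{tag}. The term $\sigma(x):=x\odot x$ adds $1$ to the tag and keeps the first component. We have two translations of terms.

(a) For every term $t$ of $\A$ there is a term $t^+$ of $\B$ with
\[
t^+(\langle a_1,i\rangle,\dots,\langle a_r,i\rangle)=\langle t(\vec a),i\rangle.
\]
Indeed, we can translate $f_d(t_1,t_2)$ as $\sigma^{2q}(t_1^+\odot\sigma^d(t_2^+))$.

(b) For every term $t$ of $\B$ there are a term $t^-$ of $\A$ and $z\in\mathbb{Z}_{2q+1}$ with
\[
t(\langle a_1,i\rangle,\dots,\langle a_r,i\rangle)=\langle t^-(\vec a),i+z\rangle.
\]
This is an immediate induction.

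By (a), distinct elements with equal tags are distinguished by a polynomial function. Consider $\langle a,i\rangle$ and $\langle b,i'\rangle$ with $i\ne i'$. One of $i'-i$ and $i-i'$ lies in $\{-1,\dots,-q\}$; say the former. For $c\in F$, the polynomial $\langle c,i\rangle\odot x$ is designated at $\langle a,i\rangle$ and undesignated at $\langle b,i'\rangle$. So $\langle\B,G\rangle$ is reduced.

If $\varphi,\psi$ satisfy \eqref{Eq:Truth} for $d$, then $\varphi^+,\psi^+$ satisfy it for every $\langle d,i\rangle$. If $\varphi,\psi$ satisfy \eqref{Eq:Truth} for $\langle d,0\rangle$, then $\varphi^-,\psi^-$ satisfy it for $d$. By Theorem \ref{Thm:LocalTruth}, one logic is truth-equational iff the other is.

Similarly, the translations preserve reflexivity, and they show that $\langle a,b\rangle$ is split by a reflexive formula iff $\langle\langle a,i\rangle,\langle b,i\rangle\rangle$ is. To conclude by Lemma \ref{Lem:Global}, it remains to split the pairs with distinct tags, assuming that the logic of $\langle\A,F\rangle$ is protoalgebraic. As $\emptyset\ne F\ne A$, Lemma \ref{Lem:Global} then provides a theorem $t(x)$. The formulas $t^+(x)\odot y$ and $t^+(y)\odot x$ are reflexive. At a pair with distinct tags, one of them applies $\beta$, and so splits the pair.
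\end{proof}

Lemma \ref{Lem:Groupoid} applies to $\C^\natural$ with $\beta:=e(x,y)$, and to $\C^\flat$ with $\beta:=v(x,x)$. If $\C$ has eight operations, it multiplies the numbers of designated and of undesignated values by $23$ in the first case, and by $21$ in the second.

\section{Hardness results}

\begin{Lemma}\label{Lem:Natural}
Let $\vdash$ be the logic of $\langle\C^\natural,F^\natural\rangle$. If $\C$ has a key, then $\vdash$ is algebraizable. Otherwise, $\vdash$ is neither protoalgebraic nor truth-equational.
\end{Lemma}

\begin{proof}
Let $t$ be a key, and put $\delta(x,y):=g(e(x,y),t(x))$. If $\rho(a)\in S$, then $\pi(t(a))=\top$. Hence for all elements $a\ne b$ we have
\[
\delta(a,a)=\rho(a)_2\in F^\natural\qquad\text{and}\qquad\delta(a,b)=\rho(a)_1\notin F^\natural.
\]
Moreover, $h(a)=\rho(a)_2$ iff $a\in F^\natural$. So $h(x)\approx\delta(x,x)$ defines $F^\natural$, and Corollary \ref{Cor:Algebraizable} applies.

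For the second statement, call a term \emph{active} if it is a variable, or if its principal symbol is $e$, $g$ or $h$ and its first argument is active. We claim that for every $s\in S$ and every term $t(x,y)$:
\begin{enumerate}[(i)]
\item if $t$ is active, then $t(s_i,s_{i'})\in\{s_0,s_1,s_2\}$ for all $i,i'$;
\item otherwise, $t(s_i,s_{i'})$ lies in $C\cup\{\bot_0,\bot_1,\bot_2\}$ and does not depend on $i,i'$.
\end{enumerate}
Item (i) is clear from the definitions. We prove (ii) by induction, noting that in both cases $\pi(t(s_i,s_{i'}))$ does not depend on $i,i'$. This observation settles the case where the principal symbol is an operation of $\C$. Otherwise $t$ is $h(t_1)$, $g(t_1,t_2)$ or $e(t_1,t_2)$, with $t_1$ not active, so its value is one of $\bot_0,\bot_1,\bot_2$. The values of $h(t_1)$ and $g(t_1,t_2)$ are determined by those of $t_1$ and $\pi(t_2)$. For $e(t_1,t_2)$, either $t_2$ is not active and both arguments are independent of $i,i'$, or $t_2$ is active and the arguments are always distinct. This proves the claim.

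Fix $s\in S$, and suppose that $\vdash$ is protoalgebraic or truth-equational. We show that there is an active term $\chi(x)$ with
\begin{equation}\label{Eq:Active}
\chi[F^\natural\cup\{s_1\}]\subseteq F^\natural.
\end{equation}
If $\vdash$ is protoalgebraic, some reflexive $\varphi$ splits $\langle s_2,s_1\rangle$. By (ii), $\varphi$ is active, and we take $\chi:=\varphi(x,x)$. If $\vdash$ is truth-equational, let $\varphi,\psi$ satisfy \eqref{Eq:Truth} for $d=s_1$. Then $\psi(s_1)\ne\psi(s_2)$, so $\psi$ is active. Hence $\varphi(s_2)=\psi(s_2)\in\{s_0,s_1,s_2\}$. Thus $\varphi$ is active too, and we take $\chi:=\varphi$.

Let $\chi'$ be obtained from $\chi$ by deleting the leading occurrences of $h$. It is active, and by (i) it agrees with $\chi$ at $r_i$ for all $r\in S$ and all $i$. By \eqref{Eq:Active}, $\chi'$ is not a variable and its principal symbol is not $e$. So $\chi'=g(t_1,t_2)$ with $t_1$ active. For every $r\in S$ we have $\chi'(r_2)\in F^\natural$ and $t_1(r_2)\in\{r_0,r_1,r_2\}$, which forces $\pi(t_2(r_2))=\top$. By Lemma \ref{Lem:Erase}, $\C$ has a key.
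\end{proof}

\begin{Lemma}\label{Lem:Flat}
The logic of $\langle\C^\flat,F^\flat\rangle$ is truth-equational iff $\C$ has a key.
\end{Lemma}

\begin{proof}
If $t$ is a key, then $\varphi:=u(x,t(x))$ is the identity on $C$, and $\varphi(\star)=\bot$. So $\varphi$ and $\psi:=x$ satisfy \eqref{Eq:Truth} for $d=\star$.

Conversely, let $\varphi,\psi$ satisfy \eqref{Eq:Truth} for $d=\star$. All operations depend on their arguments only through $\pi$. Therefore every term other than $x$ has the same value at $\star$ and at $\bot$. Since $\psi(\bot)\in C$ and $\psi(\star)\notin C$, we get $\psi=x$. Thus $\varphi$ is the identity on $C$, and it is not a variable because $\varphi(\star)\in C$. The only basic operation whose range can include $C$ is $u$, so $\varphi=u(t_1,t_2)$. For $s\in S$, the equality $\varphi(s)=s$ forces $\pi(t_1(s))=s$ and $\pi(t_2(s))=\top$. Now apply Lemma \ref{Lem:Erase}.
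\end{proof}

Call a class of logics \emph{intermediate} if it contains all algebraizable logics and each of its members is protoalgebraic or truth-equational. Every level is intermediate. So is the class of order algebraizable logics considered in \cite{Mor19}.

\begin{Theorem}\label{Thm:Complete}
For reduced matrices with a single binary connective, membership in any intermediate class is hard for \EXP, and membership in any level is complete for \EXP. For reduced matrices with exactly one undesignated value, truth-equationality is complete for \EXP.
\end{Theorem}

\begin{proof}
Every language in \EXP{} is decided by a one-tape machine within $2^{p(|w|)}>|w|$ steps, for some polynomial $p$. Apply Lemma \ref{Lem:Simulation} with $m:=|w|+2$ and $\ell:=p(|w|)+3$. In polynomial time we obtain a test algebra that has a key iff $w$ is in the language. Hardness now follows from Lemmas \ref{Lem:Natural} and \ref{Lem:Groupoid} for the first statement, and from Lemma \ref{Lem:Flat} for the second. The upper bounds are in Theorem \ref{Thm:Upper}.
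\end{proof}

We turn to the optimality of the exponents. Given an algorithm, let $R(k,j)$ be its largest running time on reduced matrices with a single binary connective, at most $k$ designated values and at most $j$ undesignated values. We use the time hierarchy theorem in the following form \cite[Theorem 3.1]{AB09}: if $f$ and $g$ are time-constructible and $f\log f=o(g)$, then $\textbf{DTIME}(f)\subsetneq\textbf{DTIME}(g)$.

\begin{Theorem}\label{Thm:Lower}
There are absolute constants $c>0$ and $k_0$ with the following property. Let $\kappa$ be computable in time $O(n)$, with $k_0\leq\kappa(n)\leq n-k_0$ for all large $n$.
\begin{enumerate}[\normalfont 1.]
\item No algorithm deciding membership in an intermediate class satisfies
\[
R(\kappa(n),n-\kappa(n))=O\big(n^{c\min\{\kappa(n),\,n-\kappa(n)\}}\big).
\]
\item No algorithm deciding truth-equationality satisfies
\[
R(\kappa(n),n-\kappa(n))=O\big(n^{c\kappa(n)}\big).
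\]
\end{enumerate}
\end{Theorem}

\begin{proof}
We take $c:=1/20000$, and suppose that such an algorithm exists. For large $m$, put $n:=m^{19}$ and $k:=\kappa(n)$. Let $\nu:=\min\{k,n-k\}$ in case 1, and $\nu:=k$ in case 2. Finally, put
\[
\ell:=\lfloor\nu/100\rfloor\qquad\text{and}\qquad r:=\lfloor\ell/7\rfloor.
\]
All these numbers are functions of $m$. If $k_0$ is large enough, then $r\geq\nu/800$, and the functions $m^r$ and $m^{3r}$ are time-constructible. So there is a language
\[
L\in\textbf{DTIME}(m^{3r})\smallsetminus\textbf{DTIME}(m^r),
\]
where $m$ denotes the length of the input. By the standard quadratic simulation, some one-tape machine $M$ decides $L$ in time $O(m^{6r})$. For large $m$ this is at most $m^\ell/8$.

Given a word $w$ of large length $m$, let $\C$ be the test algebra of Lemma \ref{Lem:Simulation} for $w$, $m$ and $\ell$. It has a key iff $w\in L$, and $|C|\leq2\ell+o(n)$. We transform it as follows, and then apply Lemma \ref{Lem:Groupoid}.

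If $k\leq n/2$, we use $\C^\natural$ with $X=\emptyset$. Here $\nu=k$. The resulting matrix has $23(\ell+1)\leq k$ designated values. The number of its undesignated values is at most
\[
23(2\ell+2+|C|)\leq92\ell+o(n)\leq0.46\,n+o(n)\leq n-k.
\]

If $k>n/2$ in case 1, we use $\C^\natural$ with $X=C$. Here $\nu=n-k<n/2$. There are $23(2\ell+2)\leq n-k$ undesignated values, and at most $69\ell+o(n)\leq n/2$ designated ones.

If $k>n/2$ in case 2, we use $\C^\flat$. There are $21\leq n-k$ undesignated values, and at most $42\ell+o(n)\leq k$ designated ones.

In each case, by Lemmas \ref{Lem:Natural} and \ref{Lem:Flat}, the algorithm accepts the resulting matrix iff $w\in L$. The matrix is constructed in time polynomial in $n$, with an absolute exponent. This is $O(m^r)$ if $k_0$ is large enough. The algorithm then takes time $O(n^{c\nu})=O(m^{19c\nu})=O(m^r)$. The finitely many short words can be handled by a table. Hence $L\in\textbf{DTIME}(m^r)$, a contradiction.
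\end{proof}

It remains to treat one designated value.

\begin{Theorem}\label{Thm:Singleton}
For reduced matrices with one designated value, membership in any level is complete for \PT{} under logarithmic-space reductions. Deciding whether the logic of a finite matrix is assertional is also complete for \PT.
\end{Theorem}

\begin{proof}
The upper bounds are in Theorem \ref{Thm:Upper}. Given a language in \PT, apply Lemma \ref{Lem:Simulation} with $\ell=1$ and with $m$ a sufficiently large polynomial in $|w|$. We obtain a test algebra $\C$ with a single seed $s$, which has a key iff $w$ is in the language. Designate $\top$, and add the operations
\[
e'(a,b):=\begin{cases}s&\text{if }a=b,\\ \bot&\text{otherwise,}\end{cases}
\qquad
g'(a,b):=\begin{cases}\top&\text{if }a=s\text{ and }b=\top,\\ \bot&\text{otherwise.}\end{cases}
\]
The polynomials $g'(e'(a,x),\top)$ show that this matrix is reduced.

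If $t$ is a key, then $\delta(x,y):=t(e'(x,y))$ is designated exactly at the pairs $\langle a,a\rangle$, and $x\approx\delta(x,x)$ defines $\{\top\}$. The logic is then algebraizable and assertional, by Corollary \ref{Cor:Algebraizable} and Lemma \ref{Lem:Assertional}.

If there is no key, the subuniverse of $\C$ generated by $s$ omits $\top$. Together with $\bot$, it is closed under $e'$ and $g'$. So the logic has no theorems, and it is neither assertional nor truth-equational. By Lemma \ref{Lem:Global}, applied to the pair $\langle\top,\bot\rangle$, it is not protoalgebraic either.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
Items 1, 2 and 4 follow from Theorems \ref{Thm:Upper}, \ref{Thm:Complete} and \ref{Thm:Singleton}. For item 3, apply Theorem \ref{Thm:Lower}(1) to the function $\min\{\kappa(n),\lfloor n/2\rfloor\}$, which is at least $\kappa(n)/3$, and divide $c$ by $3$.
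\end{proof}

Taking $\kappa$ constant shows that no level can be recognized in time $f(k)\cdot N^{o(k)}$, for any function $f$. The language in Theorem \ref{Thm:Complete} cannot be simplified further unless $\textbf{PSPACE}=\EXP$. Indeed, if all connectives are at most unary, the formulas required by Theorems \ref{Thm:LocalProto} and \ref{Thm:LocalTruth} can be guessed symbol by symbol in polynomial space.

One case of the analysis by two parameters is left open. Theorem \ref{Thm:FewUndesignated} does not cover the two levels that also require truth-equationality, and Lemma \ref{Lem:Flat} gives no lower bound for them.

\begin{Problem}
Are weak algebraizability and algebraizability decidable in polynomial time for matrices with a bounded number of undesignated values?
\end{Problem}

\section{Appendix}

We prove Lemma \ref{Lem:Simulation}. A term will compute one entry of the space-time diagram of the machine. The position of that entry is written in base $m$, with one digit for each seed.

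Let $M_w$ be the machine that starts on a blank tape, writes $w$ and returns to the first cell within $2|w|+2$ steps, and then behaves as $M$. We may assume that its cells are numbered $1,2,\dots$, that an extra cell $0$ holds a marker $\#$, and that halting configurations are repeated forever. Let $z(t,p)$ be the content of cell $p$ at time $t$, together with the state if the head is there. These entries belong to an alphabet $\varSigma$ of size $O(m)$. There are maps $\alpha\colon\varSigma\to\varSigma$ and $\mu\colon\varSigma^3\to\varSigma$ such that
\begin{gather*}
z(t,0)=\#,\qquad z(0,p+1)=\alpha(z(0,p)),\\
z(t+1,p+1)=\mu(z(t,p),z(t,p+1),z(t,p+2)).
\end{gather*}
Here $\alpha$ sends $\#$ to a blank scanned in the initial state, and everything else to a blank. The machine $M$ accepts $w$ iff some entry is \emph{accepting}, that is, carries an accepting state. If $M$ accepts $w$ within $T>|w|$ steps, there is an accepting entry with $t\leq3T$ and $p\leq t+1$, and hence with $t+p<8T$.

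Let $E:=\{0,\dots,m-1\}$, and take three \emph{marks} $\op{lo},\op{at},\op{hi}$. To each mark $\epsilon$ we associate a partial map $a\mapsto a^\epsilon$ on $E$:
\[
a^{\op{lo}}:=0\ \text{ if }a=m-1,\qquad a^{\op{at}}:=a+1\ \text{ if }a<m-1,\qquad a^{\op{hi}}:=a.
\]
Put
\[
J:=\{-\ell+1,\dots,\ell-1\}\qquad\text{and}\qquad V:=\{\op{lo},\op{at},\op{hi}\}\cup(E\times E\times\varSigma).
\]
We write the triples in $V$ as $[a,b,\sigma]$. The universe of $\C$ is the disjoint union of $J,V,V^2,\dots,V^6$ and $\{\top,\bot\}$. It has at most $2\ell+O(m^{18})$ elements. The set of seeds is $S:=\{0,\dots,\ell-1\}\subseteq J$.

The eight operations are listed below. They return $\bot$ whenever the arguments are not of the indicated form, a side condition fails, or an expression is undefined. For $i\in J$:
\begin{align*}
\op{dec}(i)&:=i-1\quad\text{if }i-1\in J,\\
\op{mark}(i)&:=\op{lo},\ \op{at}\text{ or }\op{hi}\quad\text{according as }i<0,\ i=0\text{ or }i>0,\\
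\op{start}(i)&:=[0,0,\#].
\end{align*}
For $\vec v\in V^r$ with $1\leq r\leq5$ and $v\in V$, we let $\op{app}(\vec v,v)\in V^{r+1}$ be their concatenation. The remaining four operations are unary:
\begin{align*}
\op{row}\langle\epsilon,[0,b,\sigma]\rangle&:=[0,b^\epsilon,\alpha(\sigma)],\\
\op{col}\langle\epsilon,[a,0,\sigma]\rangle&:=[a^\epsilon,0,\#],\\
\op{out}[a,b,\sigma]&:=\top\quad\text{if }\sigma\text{ is accepting},
\end{align*}
and, provided that $b_1=b_0^{\epsilon_1}$ and $b_2=b_1^{\epsilon_2}$,
\[
\op{step}\langle\epsilon_0,\epsilon_1,\epsilon_2,[a,b_0,\sigma_0],[a,b_1,\sigma_1],[a,b_2,\sigma_2]\rangle:=[a^{\epsilon_0},b_1,\mu(\sigma_0,\sigma_1,\sigma_2)].
\]
The element $\bot$ is absorbing and no operation is surjective, so $\C$ is a test algebra. Elements have descriptions of length $O(\log(m+\ell))$, and each table entry is computed directly from these descriptions, $w$ and the program of $M$. This gives the stated bounds on time and space.

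The \emph{vector} of a term $\varphi(x)$ is $\langle\varphi(s):s\in S\rangle$. For $0\leq i<\ell$, let $\mathbf{c}^i$ be the vector $\langle\op{mark}(s-i):s\in S\rangle$. For $p<m^\ell$, let $p_0,\dots,p_{\ell-1}$ be the digits of $p$ in base $m$, starting from the least significant. For $t,p<m^\ell$, put
\[
\mathbf{z}^{t,p}:=\langle[t_s,p_s,z(t,p)]:s\in S\rangle.
\]
We use the following fact about carries.
\begin{quote}
($\dagger$) Applying the marks of $\mathbf{c}^i$ to the corresponding digits of $p$ gives a defined value at every position iff $i$ is the first position at which $p$ has a digit other than $m-1$. In that case the values are the digits of $p+1$.
\end{quote}

\begin{proof}[Proof of item 1 of Lemma \ref{Lem:Simulation}]
We claim that if the vector of a term has no entry $\bot$, then it has one of the following forms:
\begin{enumerate}[(a)]
\item $\langle s-i:s\in S\rangle$ with $0\leq i<\ell$;
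\item $\mathbf{c}^i$ or $\mathbf{z}^{t,p}$;
\item a coordinatewise tuple of two to six vectors of form (b);
\item the constant vector $\top$, in which case $M$ accepts $w$.
\end{enumerate}
The vector of $x$ has form (a). Since $\bot$ is absorbing, the inductive hypothesis applies to the arguments of a compound term.

The operation $\op{dec}$ increases $i$ in (a) by one, and returns $\bot$ at the seed $0$ if $i=\ell-1$. The cases of $\op{mark}$, $\op{start}$ and $\op{app}$ are immediate. The argument of $\op{row}$ must be built from some $\mathbf{c}^i$ and some $\mathbf{z}^{t,p}$ in which all digits of $t$ are $0$. By ($\dagger$), the result is $\mathbf{z}^{0,p+1}$. In the same way, $\op{col}$ turns $\mathbf{z}^{t,0}$ into $\mathbf{z}^{t+1,0}$. For $\op{step}$, the conditions at all seeds together with ($\dagger$) force the last three components to be $\mathbf{z}^{t,p}$, $\mathbf{z}^{t,p+1}$ and $\mathbf{z}^{t,p+2}$. The result is then $\mathbf{z}^{t+1,p+1}$. Finally, $\op{out}$ yields $\top$ only if its argument is some $\mathbf{z}^{t,p}$ with $z(t,p)$ accepting.

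This proves the claim. The vector of a key has form (d), so item 1 follows.
\end{proof}

\begin{proof}[Proof of item 2 of Lemma \ref{Lem:Simulation}]
Each $\mathbf{c}^i$ is the vector of $\op{mark}(\op{dec}^i(x))$. By ($\dagger$), every number smaller than $m^\ell-1$ is incremented by a suitable $\mathbf{c}^i$. We show that $\mathbf{z}^{t,p}$ is the vector of a term whenever $t+p<m^\ell$, using $\op{app}$ to assemble arguments.

The vector $\mathbf{z}^{0,0}$ is that of $\op{start}(x)$. Repeated use of $\op{row}$ and $\op{col}$ gives all $\mathbf{z}^{0,p}$ and $\mathbf{z}^{t,0}$. If $t+p+2<m^\ell$, then by induction on $t$ the vectors $\mathbf{z}^{t,p}$, $\mathbf{z}^{t,p+1}$ and $\mathbf{z}^{t,p+2}$ are available, and $\op{step}$ gives $\mathbf{z}^{t+1,p+1}$.

Under the hypothesis of item 2 there is an accepting entry $z(t,p)$ with $t+p<8T\leq m^\ell$. Applying $\op{out}$ to a term with vector $\mathbf{z}^{t,p}$ yields a key.
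\end{proof}

\begin{thebibliography}{99}

\bibitem{AFJM18}
H.~Albuquerque, J.~M. Font, R.~Jansana and T.~Moraschini.
Assertional logics, truth-equational logics, and the hierarchies of abstract algebraic logic.
In \emph{Don Pigozzi on Abstract Algebraic Logic, Universal Algebra, and Computer Science}. Springer, 2018.

\bibitem{AB09}
S.~Arora and B.~Barak.
\emph{Computational Complexity: A Modern Approach}. Cambridge University Press, 2009.

\bibitem{BJS99}
C.~Bergman, D.~Juedes and G.~Slutzki.
Computational complexity of term-equivalence.
\emph{Internat. J. Algebra Comput.} 9 (1999), 113--128.

\bibitem{BFS21}
M.~V. Berlinkov, R.~Ferens and M.~Szyku\l a.
Preimage problems for deterministic finite automata.
\emph{J. Comput. System Sci.} 115 (2021). arXiv:1704.08233.

\bibitem{BP89}
W.~J. Blok and D.~Pigozzi.
\emph{Algebraizable Logics}. Mem. Amer. Math. Soc. 396, 1989.

\bibitem{Cz01}
J.~Czelakowski.
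\emph{Protoalgebraic Logics}. Kluwer, 2001.

\bibitem{Font16}
J.~M. Font.
\emph{Abstract Algebraic Logic: An Introductory Textbook}. College Publications, 2016.

\bibitem{FV09}
R.~Freese and M.~A. Valeriote.
On the complexity of some Maltsev conditions.
\emph{Internat. J. Algebra Comput.} 19 (2009), 41--77.

\bibitem{Ho13}
J.~Horowitz.
Computational complexity of various Mal'cev conditions.
\emph{Internat. J. Algebra Comput.} 23 (2013), 1521--1531.

\bibitem{Mor18}
T.~Moraschini.
A computational glimpse at the Leibniz and Frege hierarchies.
\emph{Ann. Pure Appl. Logic} 169 (2018), 1--20.

\bibitem{Mor19}
T.~Moraschini.
On the complexity of the Leibniz hierarchy.
\emph{Ann. Pure Appl. Logic} 170 (2019). arXiv:1908.00924.

\bibitem{Mor22}
T.~Moraschini.
On equational completeness theorems.
\emph{J. Symb. Log.} 87 (2022). arXiv:2107.05069.

\bibitem{Ra06}
J.~G. Raftery.
The equational definability of truth predicates.
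\emph{Rep. Math. Logic} 41 (2006), 95--149.

\bibitem{SW15}
J.~Swernofsky and M.~Wehar.
On the complexity of intersecting regular, context-free, and tree languages.
In \emph{ICALP 2015, Part II}, Lecture Notes in Comput. Sci. 9135. Springer, 2015.

\end{thebibliography}

\end{document}
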